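\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newcommand{\m}{\mathcal}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Sharp conditions in the structure theorem\\ for large cross-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\m A\subset\binom{[n]}a$ and $\m B\subset\binom{[n]}b$ be cross-intersecting, where $a\ge b\ge4$ and $n>a+b$. Suppose that their diversity parts contain intersection-minimal families $\m M$ and $\m T$ whose common intersections have sizes $m$ and $t$. Huang and Kupavskii proved that if $m\ge a-b+3$ and $t\ge3$, then $(\m A,\m B)$ cannot dominate in size the natural pair generated by $\m M$ and $\m T$.

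We show that $m,t\ge3$ suffices unless $b\le|\m M|\le a-m$, and that there are counterexamples throughout this interval. In particular, $a-b+3$ can be replaced by $\max\{3,a-b+1\}$, but not by $a-b$. For $a,b\ge100$ we further relax $m,t\ge3$ to $m,t\ge1$ and $m+t\ge5$, which is best possible. We also settle the case of equality, apart from one configuration with $a=b=4$ in which uniqueness fails. These results hold for every $n>a+b$.
\end{abstract}

\section{Introduction}

We write $[n]=\{1,\dots,n\}$ and $[i,j]=\{i,\dots,j\}$, and $\binom Xa$ stands for the collection of $a$-subsets of $X$. A family is \emph{intersecting} if no two of its members are disjoint. By the Erd\H os--Ko--Rado theorem \cite{EKR}, for $n>2a$ a largest intersecting family in $\binom{[n]}a$ consists of all sets through one point. Hilton and Milner \cite{HM} found the largest one with no common point. Further steps of the classification are due to Han and Kohayakawa \cite{HaKo}, Kostochka and Mubayi \cite{KM}, and Huang and Peng \cite{HP}.

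For a family $\m F$ put $\m F(i)=\{F\setminus\{i\}:i\in F\in\m F\}$ and $\m F(\bar i)=\{F\in\m F:i\notin F\}$. Fix an element $i$ of maximum degree. Then $\m F_\gamma=\m F(\bar i)$ is the \emph{diversity part} of $\m F$, and $\gamma(\m F)=|\m F_\gamma|$ is its \emph{diversity}. Frankl \cite{Fr} and Kupavskii and Zakharov \cite{KZ} bounded the size of an intersecting family in terms of its diversity. Kupavskii then gave a bound that uses the structure of the diversity part.

To state it, call $\cap\m M=\bigcap_{M\in\m M}M$ the \emph{core} of $\m M$. A non-empty family is \emph{intersection-minimal} if it has one member, or if deleting any member enlarges its core. A \emph{cover} of $\m M$ is a set that meets all its members.

\begin{theorem}[Kupavskii \cite{Kup}]\label{thm:Kup}
Let $n>2a\ge8$, and let $\m F\subset\binom{[n]}a$ be intersecting, with maximum degree at $1$. If $\m M\subset\m F(\bar1)$ is intersection-minimal and $|\cap\m M|\ge3$, then $|\m F|$ is at most $|\m M|$ plus the number of $(a-1)$-element covers of $\m M$ in $[2,n]$.
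\end{theorem}

Families $\m A$ and $\m B$ are \emph{cross-intersecting} if each member of $\m A$ meets each member of $\m B$. In this setting the Hilton--Milner theorem was extended by M\"ors \cite{Mo} and F\"uredi \cite{Fu}, and the diversity bound by Frankl and Kupavskii. We shall use the latter result.

\begin{theorem}[Frankl--Kupavskii \cite{FK}]\label{thm:FK}
Let $n\ge a+b$, and let $\m A\subset\binom{[n]}a$ and $\m B\subset\binom{[n]}b$ be cross-intersecting. Assume that for some reals $u\in[3,a]$ and $v\in[3,b]$ we have
\[
|\m A|\ge\tbinom{n-1}{a-1}-\tbinom{n-v-1}{a-1}+\tbinom{n-u-1}{n-a-1},\qquad
|\m B|\ge\tbinom{n-1}{b-1}-\tbinom{n-u-1}{b-1}+\tbinom{n-v-1}{n-b-1},
\]
not both with equality. Then $\gamma(\m A)<\binom{n-u-1}{n-a-1}$ and $\gamma(\m B)<\binom{n-v-1}{n-b-1}$, and the two families have the same unique element of maximum degree.
\end{theorem}

Let $\m M$ and $\m T$ be intersection-minimal families of $a$-sets and $b$-sets, respectively, with non-empty cores. Throughout the paper we write
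\[
m=|\cap\m M|,\qquad k=|\m M|,\qquad t=|\cap\m T|,\qquad \ell=|\m T|,
\]
and call $(m,k)$ and $(t,\ell)$ the \emph{types} of $\m M$ and $\m T$. Place copies of the two families in $[2,n]$ so that their cores meet, and put
\[
\m A'=\m M\cup\big\{A\in\tbinom{[n]}a:1\in A,\ A\text{ covers }\m T\big\},\qquad
\m B'=\m T\cup\big\{B\in\tbinom{[n]}b:1\in B,\ B\text{ covers }\m M\big\}.
\]
These families are cross-intersecting, and their sizes do not depend on the placement. Huang and Kupavskii obtained the following analogue of Theorem~\ref{thm:Kup}.

\begin{theorem}[Huang--Kupavskii \cite{HK}]\label{thm:HK}
Let $a\ge b\ge4$ and $n>a+b$. Let $\m A\subset\binom{[n]}a$ and $\m B\subset\binom{[n]}b$ be cross-intersecting, and let $\m M\subset\m A_\gamma$ and $\m T\subset\m B_\gamma$ be intersection-minimal, with $m\ge a-b+3$ and $t\ge3$. Then the inequalities $|\m A|\ge|\m A'|$ and $|\m B|\ge|\m B'|$ can hold together only as equalities.
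\end{theorem}

They also state that the elements of maximum degree then coincide, and they omit the description of the extremal pairs. Their shifting method was subsequently used by Huang \cite{Hu} for the product version of the Hilton--Milner theorem. For large $n$, Wen and Lv \cite{WL} proved a version of Theorem~\ref{thm:FK} for larger intersections.

In view of Theorem~\ref{thm:Kup}, one would expect $m,t\ge3$ to be the right hypothesis in Theorem~\ref{thm:HK}. It turns out to be neither sufficient nor necessary. In our main result we do not assume $a\ge b$.

\begin{theorem}[Main result]\label{thm:main}
Let $a,b\ge4$ and $n>a+b$. Let $\m A\subset\binom{[n]}a$ and $\m B\subset\binom{[n]}b$ be cross-intersecting, and let $\m M\subset\m A_\gamma$ and $\m T\subset\m B_\gamma$ be intersection-minimal, with $m,t\ge1$. Assume that
\begin{itemize}
\item[\rm(H1)] $k\notin[b,a-m]$ and $\ell\notin[a,b-t]$;
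\item[\rm(H2)] either $m,t\ge3$, or $m+t\ge5$ and $a,b\ge100$.
\end{itemize}
If $|\m A|\ge|\m A'|$ and $|\m B|\ge|\m B'|$, then $|\m A|=|\m A'|$ and $|\m B|=|\m B'|$. Moreover, unless $a=b=4$ and $k=\ell=2$, the two families have the same unique element $i$ of maximum degree, $\m A(\bar i)=\m M$ and $\m B(\bar i)=\m T$, and $\m A(i)$ and $\m B(i)$ consist of all covers of $\m T$ and $\m M$, respectively, of the appropriate size in $[n]\setminus\{i\}$.
\end{theorem}

We call $a=b=4$, $k=\ell=2$ the \emph{exceptional case}. Uniqueness fails there, since one may take $\m A=\m B=\{F:|F\cap[3]|\ge2\}$. Neither (H1) nor the inequality $m+t\ge5$ can be weakened.

\begin{proposition}\label{prop:sharp}
Let $a,b\ge4$, and consider any two possible types $(m,k)$ and $(t,\ell)$ with $m,t\ge1$. In each of the following cases there are $\m A,\m B,\m M,\m T$ of these types for which $|\m A|>|\m A'|$ and $|\m B|\ge|\m B'|$:
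\begin{itemize}
\item[\rm(i)] $b\le k\le a-m$ and $n>\max\{a+b,\ m+k(a-m-k+2)\}$;
\item[\rm(ii)] $m+t\le4$ and $n$ is sufficiently large.
\end{itemize}
\end{proposition}

Taking $k=b$ and $m=a-b$ in (i) gives the last assertion in part (a) below.

\begin{corollary}
{\rm(a)} Theorem~\ref{thm:HK} remains true with $m\ge\max\{3,a-b+1\}$ in place of $m\ge a-b+3$. If $a>b$, then it fails for $m=a-b$ and every $n>a+b$.

{\rm(b)} Let $a,b\ge100$ and $m,t\ge1$. The conclusion of Theorem~\ref{thm:main} holds for all $n>a+b$ and all $\m M,\m T$ of types $(m,k),(t,\ell)$ if and only if {\rm(H1)} holds and $m+t\ge5$.
\end{corollary}

We have not optimized the constant $100$, and we do not classify the types with $\min\{m,t\}\le2$ for smaller uniformities. Some restriction on $a$ and $b$ is needed for these types; see the end of Section~\ref{sec:sharp}.

\medskip\noindent{\bf The method.}
We show that adding sets to $\m M$ destroys covers at a certain rate, and that adding sets to $\m T$ does so at the reciprocal rate. The partition into classes used for this comes from Kupavskii's bipartite switching \cite{Kup}, also employed in \cite{HK}, and the rate is the weight used in \cite{FK}. The main new tool is Lemma~\ref{lem:cover}, a normalized matching inequality for covers, which applies where unweighted switching fails. To bound the diversity we use Theorem~\ref{thm:FK} with a suitable real $u$. For small cores and large $n$ that theorem does not apply, and we use a shifting argument modelled on its proof. No shift has to preserve $\m M$ or $\m T$.

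\medskip\noindent{\bf Organization.}
Section~\ref{sec:pre} collects notation and tools. In Section~\ref{sec:main} we deduce Theorem~\ref{thm:main} from two lemmas. The first is proved in Section~\ref{sec:small} and the second in Sections~\ref{sec:large}--\ref{sec:sparse}. The counterexamples are in Section~\ref{sec:sharp}.

\section{Preliminaries}\label{sec:pre}

Put $d=n-a-b\ge1$ and $w(z)=\binom{z+d}d$ for real $z\ge0$. For non-negative integers $y,r$ we have
\[
\binom{y+r+d}r\Big/\binom{y+r+d}y=\frac{w(r)}{w(y)},\qquad \frac{w(r+1)}{w(r)}=1+\frac d{r+1}.
\]
Let $A_{i,j}=\binom{n-i-j}{a-i}$ and $B_{i,j}=\binom{n-i-j}{b-i}$. These count the $a$-sets and the $b$-sets that contain $i$ given points and avoid $j$ others. Note that $A_{i,j}=A_{i+1,j}+A_{i,j+1}$. We set
\[
\lambda=\frac{B_{2,2}}{A_{2,2}}=\frac{w(b-2)}{w(a-2)}.
\]

For a family $\m E$ on a ground set $W$, let $N_r(\m E)$ consist of the $r$-subsets of $W$ that are disjoint from some member of $\m E$. On the ground set $[2,n]$ we write $N$ for $N_{b-1}$ when it is applied to $a$-sets, and for $N_{a-1}$ when it is applied to $b$-sets. Thus
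\begin{equation}\label{eq:sizes}
|\m A'|=A_{1,0}-|N(\m T)|+k,\qquad |\m B'|=B_{1,0}-|N(\m M)|+\ell.
\end{equation}

For $r\ge1$ define $\varphi_r$ on $[1,\infty)$ by $\varphi_r\big(\binom{z+r+d}{r+d}\big)=\binom{z+r+d}r$, where $z\ge0$ is real. We need the Kruskal--Katona theorem \cite{Kr,Ka} in the forms due to Hilton \cite{Hi} and Lov\'asz \cite{Lo}. The latter is applied $d$ times to the complements.

\begin{theorem}\label{thm:KK}
Let $|W|=y+r+d$, and let $\m E\subset\binom Wy$ be non-empty.
\begin{itemize}
\item[\rm(i)] If $\m E$ and $\m G\subset\binom Wr$ are cross-intersecting, then so are the initial segments of the lexicographic order that have the same sizes.
\item[\rm(ii)] $|N_r(\m E)|\ge\varphi_r(|\m E|)$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{lem:phi}
Put $h=r+d$. The function $\varphi_r$ is strictly increasing and strictly concave. At $x=\binom{z+h}h$ we have $\varphi_r(x)/x=w(r)/w(z)$, which strictly decreases with $x$. For an integer $z\ge1$ and $\binom{z-1+h}h\le x\le\binom{z+h}h$,
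\begin{equation}\label{eq:chord}
\varphi_r(x)\ge\frac dh\binom{z+h}r+\frac{w(r-1)}{w(z)}\,x,
\end{equation}
with equality only at the two endpoints.
\end{lemma}

\begin{proof}
Regard $\varphi=\binom{z+h}r$ and $x=\varphi g$ as functions of $z$, where $g=w(z)/w(r)$ is increasing and convex. Then $dx/d\varphi=g+g'\varphi/\varphi'$. This is strictly increasing, because $\varphi'/\varphi=\sum_{i<r}1/(z+h-i)$ decreases. Hence $\varphi_r$ is strictly concave. The right-hand side of \eqref{eq:chord} is the chord between the endpoints.
\end{proof}

For disjoint sets $U,V$ of equal size, Daykin's shift $S_{U,V}$ \cite{Da} replaces each member $F$ of a family that satisfies $F\cap(U\cup V)=V$ by $(F\setminus V)\cup U$, unless the latter set is already present. The following form of his argument appears in \cite[Section 3]{FK}.

\begin{lemma}\label{lem:shift}
A cross-intersecting pair can be turned into a pair of lexicographic initial segments by a sequence of shifts, each applied to both families, so that all intermediate pairs are cross-intersecting.
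\end{lemma}

\begin{proof}
If some family is not an initial segment, choose $(U,V)$ with $\min U<\min V$ and $|U|$ minimal such that $S_{U,V}$ changes one of the families. Suppose, say, that a new set $(A\setminus V)\cup U$ is disjoint from a set $B$ of the other shifted family. Then $B\cap U=\emptyset$, so $B$ is an old set, and $\emptyset\ne V':=A\cap B\subset V$. If $V'=V$, then $(B\setminus V)\cup U$ is an old set disjoint from $A$. Otherwise take $U'\subset U$ with $|U'|=|V'|$ and $\min U\in U'$. By minimality, $(A\setminus V')\cup U'$ is an old set, and it is disjoint from $B$. Both are impossible. The process ends because sets only move to earlier positions in the order.
\end{proof}

Let $\m M=\{M_1,\dots,M_k\}\subset\binom{[2,n]}a$ be intersection-minimal. Its \emph{standard sequence} $v_1,\dots,v_{m+k}$ lists the core first and then, for each $i$, an element $v_{m+i}$ that lies in every member except $M_i$. These elements are distinct, so $k\le a-m+1$. We call $\m M$ a \emph{simplex} if $k=a-m+1$; this includes the case $k=1$. Thus (H1) says that $\m M$ is a simplex or $k<b$, and similarly for $\m T$. Clearly,
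\begin{equation}\label{eq:N}
|N(\m M)|\le k\,w(b-1),\qquad\text{and}\qquad |N(\m M)|=w(b-1)+(k-1)w(b-2)\ \text{ for a simplex.}
\end{equation}
For $j\le m$, a set is a cover of $\m M$ if it meets $\{v_1,\dots,v_j\}$. It is also a cover if it contains $v_{j+1}$ and meets the member, if there is one, that avoids $v_{j+1}$. Counting such sets gives
\begin{equation}\label{eq:count}
|\m B'(1)|\ge\sum_{i=0}^{j-1}B_{2,i}+\sum_{i=j}^{a-1}B_{3,i}\qquad(1\le j\le m).
\end{equation}
All of this applies to $\m T$ and $\m A'$ with $a$ and $b$ interchanged.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Define
\[
\Theta(\m M)=\begin{cases}B_{2,2}&\text{if }m\ge3,\\ B_{2,3}-B_{2,a}&\text{if }m\le2,\end{cases}
\qquad
\Theta(\m T)=\begin{cases}A_{2,2}&\text{if }t\ge3,\\ A_{2,3}-A_{2,b}&\text{if }t\le2.\end{cases}
\]
The first lemma gives the rate at which covers are lost.

\begin{lemma}\label{lem:small}
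Let $\m M\subset\m F\subset\binom{[2,n]}a$, where $\m M$ is intersection-minimal, $m\ge1$ and $k\notin[b,a-m]$. Put $f=|\m F\setminus\m M|$ and $f^*=|N(\m F)\setminus N(\m M)|$. If $f^*<\Theta(\m M)$, then $f^*\ge\lambda f$. If in addition $m\ge3$ and $f>0$, then $f^*>\lambda f$, unless $a=b=4$ and $k=2$.
\end{lemma}

The second lemma shows that we are always within the range of the first.

\begin{lemma}\label{lem:large}
Assume the hypotheses of Theorem~\ref{thm:main}, including $|\m A|\ge|\m A'|$ and $|\m B|\ge|\m B'|$. In the exceptional case, assume that one of these inequalities is strict. Then $\m A$ and $\m B$ have the same unique element of maximum degree. Moreover, possibly after interchanging the roles of the two families,
\[
\gamma(\m B)\le\min\{\Theta(\m M),\lambda\Theta(\m T)\}.
\]
\end{lemma}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
In the exceptional case there is nothing to prove if both size inequalities are equalities. So we may apply Lemma~\ref{lem:large}. Let $1$ be the common element of maximum degree. Define $f,f^*$ as in Lemma~\ref{lem:small} for $\m F=\m A(\bar1)$, and define $g,g^*$ in the same way from $\m T\subset\m B(\bar1)$. No member of $\m A(1)$ lies in $N(\m B(\bar1))$, and no member of $\m B(1)$ lies in $N(\m A(\bar1))$. By \eqref{eq:sizes},
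\begin{equation}\label{eq:balance}
|\m A|\le|\m A'|+f-g^*,\qquad|\m B|\le|\m B'|+g-f^*.
\end{equation}
Hence $g^*\le f$ and $f^*\le g<\gamma(\m B)\le\Theta(\m M)$. Lemma~\ref{lem:small} gives $\lambda f\le f^*$, and so $g^*\le f\le g/\lambda<\Theta(\m T)$. We can therefore apply the same lemma to $\m T$, with $1/\lambda$ in place of $\lambda$. We obtain
\[
g\le\lambda g^*\le\lambda f\le f^*\le g.
\]
Equality holds throughout, and \eqref{eq:balance} yields $|\m A|=|\m A'|$ and $|\m B|=|\m B'|$.

Outside the exceptional case, (H2) shows that the strict part of Lemma~\ref{lem:small} applies to $\m M$ or to $\m T$. Since $g=\lambda f$, it follows that $f=g=0$. Thus $\m A(\bar1)=\m M$ and $\m B(\bar1)=\m T$. The equalities of sizes now force $\m A(1)$ and $\m B(1)$ to contain all covers.
\end{proof}

\section{Small diversity: Proof of Lemma \ref{lem:small}}\label{sec:small}

We start with the normalized matching inequality for covers.

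\begin{lemma}\label{lem:cover}
Let $y\ge0$, $0\le k\le r$ and $|W|=y+r+d$. Let $Y_1,\dots,Y_k\subset W$ each have more than $y$ elements. For $\m E\subset\binom Wy$, let $\m N$ consist of the members of $N_r(\m E)$ that meet every $Y_i$. Then
\[
|\m N|\ge\max\Big\{\frac{w(r)}{w(y+k)},\ \frac{w(r-k)}{w(y)}\Big\}\,|\m E|.
\]
\end{lemma}

\begin{proof}
Put $Z=\bigcup Y_i$. Let $\sigma=\min\{y+k,|Z|\}$ if $k\ge1$, and $\sigma=y$ if $k=0$. We prove the bound by induction on $|W|$, with $w(\sigma)$ in place of $w(y+k)$. For $k=0$ it follows by double counting: a $y$-set is disjoint from $w(r)$ of the $r$-sets, and an $r$-set is disjoint from $w(y)$ of the $y$-sets.

Let $k\ge1$, so that $\sigma>y$. By averaging, some $x\in Z$ satisfies $|\m N(x)|\le r|\m N|/\sigma$. We apply the induction hypothesis twice on $W\setminus\{x\}$:
\begin{itemize}
\item to $\m E(\bar x)$, with parameters $(y,r-1)$ and those $Y_i$ that avoid $x$, of which there are at most $k-1$;
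\item if $y\ge1$, to $\m E(x)$, with parameters $(y-1,r)$ and the sets $Y_i\setminus\{x\}$.
\end{itemize}
The resulting families of covers lie in $\m N(x)$ and $\m N(\bar x)$, respectively. In both cases the new value of $\sigma$ is at most $\sigma-1$. Therefore
\[
|\m E|\le\frac{w(\sigma-1)}{w(r-1)}|\m N(x)|+\frac{w(\sigma-1)}{w(r)}|\m N(\bar x)|
=\frac{w(\sigma-1)}{w(r)}\Big(|\m N|+\frac dr|\m N(x)|\Big)\le\frac{w(\sigma)}{w(r)}|\m N|.
\]
In neither application does $y$ increase or $r-k$ decrease, so also $|\m E|\le\frac{w(y)}{w(r-k)}\big(|\m N(x)|+|\m N(\bar x)|\big)$.
\end{proof}

For the rest of this section write $\varphi=\varphi_{b-2}$. Then $\varphi(1)=w(b-2)=B_{2,a}$, $\varphi(A_{3,2})=B_{2,3}$ and $\varphi(A_{2,2})=B_{2,2}$. Let
\[
\mu=\frac{B_{2,3}-B_{2,a}}{A_{3,2}-1}
\]
be the slope of the chord of $\varphi$ over $[1,A_{3,2}]$.

\begin{claim}\label{cl:mu}
We have $\frac{w(b-3)}{w(a-3)}\le\mu\le\frac{w(b-2)}{w(a-3)}$. Also $\mu\ge\lambda$, with equality only if $a=b=4$.
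\end{claim}

\begin{proof}
Put $y=a-3$. The lower bound follows from concavity, on comparing $\mu$ with the slope in \eqref{eq:chord} for $z=y$. The upper bound follows from
\[
\mu=\frac{w(b-2)}{w(y)}\cdot\frac{A_{3,2}-w(y)}{A_{3,2}-1}.
\]
This formula also shows that $\mu\ge\lambda$ is equivalent to $dA_{3,2}+y+1\ge(y+d+1)w(y)$. Since $A_{3,2}=\binom{y+d+b-2}y$ strictly increases with $b$, it suffices to treat $b=4$. Then the inequality reads
\[
y+1\ge(y+d+1)\,w(y)\,\frac{d+2-dy}{(d+1)(d+2)}.
\]
The right-hand side equals $2$ for $y=1$, is at most $2$ for $y=2$, and is at most $0$ for $y\ge3$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:small}}]
Take the standard sequence of $\m M$. For $j\le m+k$ put $W_j=[2,n]\setminus\{v_1,\dots,v_j\}$, and define two families.
\begin{itemize}
\item $\m E_j$ consists of the sets $F\cap W_j$, where $F\in\m F\setminus\m M$ contains $v_1,\dots,v_{j-1}$ but not $v_j$.
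\item $\m N_j$ consists of the sets in $N(\m F)\setminus N(\m M)$ that contain $v_j$ and avoid $v_1,\dots,v_{j-1}$.
\end{itemize}
Let $\m E_*$ consist of the sets $F\cap W_{m+k}$, where $F\in\m F$ contains the whole sequence. Let $\m N_*$ consist of the sets in $N(\m F)\setminus N(\m M)$ that avoid the whole sequence. The sizes of the $\m E$-classes add up to $f$, and those of the $\m N$-classes add up to $f^*$.

The family $\m E_j$ is $(a-j+1)$-uniform, and $|W_j|=(a-j+1)+(b-2)+d$. If $j\le m$, then every set containing $v_j$ is a cover of $\m M$. If $j=m+i$, then such a set is a cover as soon as it meets $M_i$, and $M_i\cap W_j$ is an $(a-j+1)$-set that does not belong to $\m E_j$. Apply Theorem~\ref{thm:KK}(ii) to $\m E_j$ in the first case, and to $\m E_j\cup\{M_i\cap W_j\}$ in the second. For non-empty $\m E_j$ we get
\begin{equation}\label{eq:classes}
|\m N_j|\ge\varphi(|\m E_j|)\quad(j\le m),\qquad
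|\m N_j|\ge\varphi(|\m E_j|+1)-\varphi(1)\quad(j>m).
\end{equation}
If $\m E_*\ne\emptyset$, then $k\le a-m$, so $k\le b-1$ by hypothesis. Lemma~\ref{lem:cover}, with $y=a-m-k$, $r=b-1$ and $Y_i=M_i\cap W_{m+k}$, gives
\begin{equation}\label{eq:last}
|\m N_*|\ge\max\Big\{\frac{w(b-1)}{w(a-m)},\ \frac{w(b-1-k)}{w(a-m-k)}\Big\}\,|\m E_*|.
\end{equation}

Now assume $f^*<\Theta(\m M)$, and consider a non-empty $\m E$-class.

If $j\le m$, then $\varphi(|\m E_j|)<B_{2,2}$, so $|\m E_j|<A_{2,2}$. Hence $|\m N_j|>\lambda|\m E_j|$ by Lemma~\ref{lem:phi}.

If $j>m$, then $|\m E_j|+1\le A_{3,2}$. For $m\ge3$ this holds because $j\ge4$ and $\binom{|W_j|}{a-j+1}\le A_{3,2}$. For $m\le2$ it follows from \eqref{eq:classes} and $f^*<\varphi(A_{3,2})-\varphi(1)$. By concavity, $|\m N_j|\ge\mu|\m E_j|\ge\lambda|\m E_j|$.

Finally, the maximum in \eqref{eq:last} exceeds $\lambda$ if $m\ge2$. It is at least $\lambda$ if $m=1$, since $w(b-j)/w(a-j)$ is non-increasing in $j$ when $a\ge b$ and non-decreasing when $a\le b$.

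Summing over the classes gives $f^*\ge\lambda f$. If $m\ge3$, then equality in a non-empty class requires $j>m$ and $\mu=\lambda$. This forces $a=b=4$ and $k=2$, because for $k=1$ the class $\m E_{m+1}$ is empty.
\end{proof}

The same classes give a lower bound on the number of covers.

\begin{lemma}\label{lem:many}
If $m\ge3$ and $k\notin[b,a-m]$, then $B_{1,3}-|N(\m M)|\ge\mu(A_{3,1}-k)$.
\end{lemma}

\begin{proof}
Let $\m F$ consist of all $a$-subsets of $[2,n]$ containing $v_1,v_2,v_3$. Then $f=A_{3,1}-k$ and $f^*=B_{1,3}-|N(\m M)|$. The classes with $j\le3$ are empty, and for $j\ge4$ the arguments of $\varphi$ in \eqref{eq:classes} are at most $A_{3,2}$. By \eqref{eq:classes}, \eqref{eq:last}, Lemma~\ref{lem:phi} and the upper bound in Claim~\ref{cl:mu}, each $\m N$-class is at least $\mu$ times as large as its $\m E$-class.
\end{proof}

\section{Large diversity: Proof of Lemma \ref{lem:large}}\label{sec:large}

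In the next three propositions we keep the assumptions of Lemma~\ref{lem:large}. Each of them also asserts that $\m A$ and $\m B$ have the same unique element of maximum degree.

\begin{proposition}\label{prop:three}
If $m,t\ge3$, and either $a>b$, or $a=b$ and $k\le\ell$, then $\gamma(\m B)<B_{3,1}$.
\end{proposition}

\begin{proposition}\label{prop:dense}
If $a\ge b\ge100$ and $n\le11a$, then $\gamma(\m B)<B_{4,1}$.
\end{proposition}

\begin{proposition}\label{prop:sparse}
If $a,b\ge100$, $n>11\max\{a,b\}$ and $m\le2$, then $\gamma(\m B)<B_{2,3}-B_{2,a}$.
\end{proposition}

\begin{proof}[{\bf Proof of Lemma \ref{lem:large}}]
Up to symmetry, one of the propositions applies. In the case of Proposition~\ref{prop:three} we have $B_{3,1}\le B_{2,2}=\Theta(\m M)=\lambda\Theta(\m T)$. In the case of Proposition~\ref{prop:sparse} we have $t\ge3$, so $B_{2,3}-B_{2,a}=\Theta(\m M)\le B_{2,2}=\lambda\Theta(\m T)$.

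In the case of Proposition~\ref{prop:dense} we have $\gamma(\m B)\le B_{3,2}-1$, since $n>2b$. Claim~\ref{cl:mu} and its mirror image give $\Theta(\m M)\ge\lambda(A_{3,2}-1)$ and $\lambda\Theta(\m T)\ge B_{3,2}-1$. It remains to note that $\lambda\le1$ and $\lambda A_{3,2}=\frac{a-2}{n-4}B_{2,2}\ge B_{3,2}$.
\end{proof}

\section{Proof of Proposition \ref{prop:three}}\label{sec:three}

Put $r=b-1$, $y=a-3\ge r-2$, $h=r+d$ and $s=n-4=y+h$. Note that $k\le y+1$. Let
\[
\nu=|N(\m M)|,\qquad\beta=\tbinom s{r-2}-\ell,\qquad c=A_{1,3}-|N(\m T)|,\qquad\xi=c+k.
\]
Thus $c$ counts the $(a-1)$-element covers of $\m T$ in $[2,n]$ that avoid three fixed elements of its core. By \eqref{eq:sizes},
\[
|\m A'|=A_{1,0}-A_{1,3}+\xi,\qquad|\m B'|=B_{1,0}-(\nu+\beta)+B_{3,1}.
\]
Lemma~\ref{lem:many} and Claim~\ref{cl:mu}, applied to $\m T$, give
\begin{equation}\label{eq:c}
c\ge\beta\,w(y)/w(r-2).
\end{equation}

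In the exceptional case $\xi=s$ and $\nu+\beta=\binom s3$, so Theorem~\ref{thm:FK} applies with $u=v=3$. We exclude this case from now on and prove two claims.

\begin{claim}\label{cl:1}
$\nu+\beta\le\binom sr$.
\end{claim}

\begin{claim}\label{cl:2}
$\nu+\beta<\varphi_r(\xi)$.
\end{claim}

Given these, choose a real $z\in[0,y]$ with $\binom{z+h}h=\min\{\xi,\binom sy\}$. Then $\binom{z+h}r\ge\nu+\beta$, so both inequalities of Theorem~\ref{thm:FK} hold with $u=a-z$ and $v=3$. The first is strict if $\xi>\binom sy$, and the second is strict otherwise. The proposition follows.

\begin{proof}[Proof of Claim \ref{cl:1}]
By Lemma~\ref{lem:many} and Claim~\ref{cl:mu}, $\binom sr-\nu\ge\lambda\big(\binom sy-k\big)$. If $a=b$, then this is at least $\beta$, because $k\le\ell$. If $a>b$, then $y\ge r-1\ge2$. Hence $\binom sy\ge\binom s2\ge r(y+1)\ge rk$, and
\[
\lambda\Big(\binom sy-k\Big)\ge\frac{r-1}r\,\lambda\binom sy=\frac{(y+1)(y+d+2)}{rh}\binom s{r-2}\ge\beta.\qedhere
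\]
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:2} for $b\ge5$]
Here $r\ge4$. By Claim~\ref{cl:1} we may assume $c<\binom sy$. Then $\varphi_r(\xi)>\varphi_r(c)\ge c\,w(r)/w(y)$, and \eqref{eq:c} gives
\[
\varphi_r(\xi)-\beta>\frac{c\,w(r)}{w(y)}\Big(1-\frac{r(r-1)}{h(h-1)}\Big)\ge\frac{c\,w(r)}{w(y)}\cdot\frac{d+1}h.
\]
So it suffices to show that $(d+1)c/w(y)\ge h\nu/w(r)$.

Consider the standard sequence of $\m T$. Each of $v_4,v_5$ is missing from at most one member, and every member has at least $b-3\ge2$ elements outside $\{v_1,v_2,v_3\}$. Among the covers avoiding $v_1,v_2,v_3$, at least $\binom{s-2}y+\binom{s-3}y$ therefore contain $v_4$, and at least $\binom{s-3}y$ contain $v_5$ but not $v_4$. Thus
\begin{equation}\label{eq:triangle}
c\ge\binom{s-2}y+2\binom{s-3}y.
\end{equation}
The ratio of the right-hand side to $\binom sy$ increases with $h$. At $h=2y+1$ it equals $\frac{28y^2+2y-6}{27y^2-3}\ge1$. Hence $h\le2y$.

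By Vandermonde's identity,
\[
\binom{y+d+j}y\ge w(y)\Big(1+\frac{jy}{d+1}+\binom j2\frac{y(y-1)}{(d+1)(d+2)}\Big).
\]
Using this for $j=r-2$ and $j=r-3$ in \eqref{eq:triangle}, we get
\[
\frac{(d+1)c}{w(y)}\ge\Gamma:=3(d+1)+(3r-8)y+\frac{y(y-1)}{d+2}.
\]

If $\m M$ is a simplex, then $h\nu/w(r)\le h+ry$ by \eqref{eq:N}. We have $\Gamma-h-ry\ge2d+3-r+(2r-8)y\ge0$, because $y\ge r-2$.

Otherwise $k\le\min\{r,y\}$ and $h\nu/w(r)\le kh$. Now
\[
\Gamma-kh=(3r-8)y+(3-k)h-3(r-1)+\frac{y(y-1)}{d+2}.
\]
For $k\le3$ this is at least $rk+(3-k)r-3(r-1)>0$. For $k\ge4$ we use $y\ge4$, $k\le r$ and $d+2\le h\le2y$ to bound it below by $(r-2)y-3(r-1)+\frac{y-1}2\ge r-\frac72>0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:2} for $b=4$]
Put $p=y+d$. Then $r=3$, $h=d+3$, $s=p+3$ and $\beta\ge p+1$. By \eqref{eq:c}, $c\ge\beta w(y)/(d+1)\ge\binom{p+1}y$. By Claim~\ref{cl:1} we may assume $\xi\le\binom sy$. Let $z\in[y]$ be the integer with $\binom{z-1+h}h<\xi\le\binom{z+h}h$, and put $e=y-z$. From \eqref{eq:chord} and \eqref{eq:c},
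\begin{equation}\label{eq:four}
\varphi_3(\xi)-\beta\ge\frac dh\binom{z+h}3+(p+1)\Big(\frac{d+2}2\cdot\frac{w(y)}{w(z)}-1\Big)+k\,\frac{w(2)}{w(z)}.
\end{equation}
If $y=1$, then $k=1$, and the right-hand side is $w(3)+d(d+2)/2>w(3)=\nu$. So let $y\ge2$. Then $\xi>\binom{d+3}2\ge d+4$, which gives $z\ge2$. By (H1), $\m M$ is a simplex or $k\in\{2,3\}$.

\smallskip\noindent{\bf Case 1: $\m M$ is a simplex, or $k=2$, or $k=3$ and $3y>2h$.}
In each of these situations
\begin{equation}\label{eq:nu}
\nu\le w(3)+y\,w(2)-(y+1-k).
\end{equation}
For a simplex this follows from \eqref{eq:N}. For $k=2$ we have $\nu=w(3)+\sum_{j=1}^{a-m}\binom{h-j}2$, where the first summand equals $w(2)$ and the others are smaller. For $k=3$ we have $\nu\le3w(3)$, and
\[
y(w(2)-1)=\frac{ydh}2\ge\frac{d(h^2+2)}3=2w(3)-2.
\]

Substitute into \eqref{eq:four} the estimates
\[
\binom{z+h}3\ge\binom h3+z\binom h2+\binom z2h,\qquad
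\frac{w(y)}{w(z)}=\prod_{i=1}^d\Big(1+\frac e{z+i}\Big)\ge1+\frac{de}{z+d}.
\]
Since $p+1=(z+d)+(e+1)$, we obtain
\[
\varphi_3(\xi)-\beta\ge w(3)+y\,w(2)+d\binom z2+\frac{d(d+2)e(e+1)}{2(z+d)}+k\,\frac{w(2)}{w(z)}-(p+1).
\]
Together with \eqref{eq:nu} and $w(2)\le w(z)$, this gives
\[
\varphi_3(\xi)-\beta-\nu\ge D:=d\Big(\binom z2-1\Big)+\frac{d(d+2)e(e+1)}{2(z+d)}-(y+1)\Big(1-\frac{w(2)}{w(z)}\Big).
\]

If $z=2$, then $D=de(e+1)/2$, which is positive unless $y=2$. When $y=z=2$, inequality \eqref{eq:four} is strict. Indeed, equality would require $\xi=\binom{d+3}2+k<\binom{d+5}2$, and then \eqref{eq:chord} is strict.

If $z\ge3$, then
\[
\frac{d(d+2)e(e+1)}{2(z+d)}-e\ge\frac{3e^2}{2(z+1)}-e\ge-\frac{z+1}6,
\]
and hence
\[
D\ge d\Big(\binom z2-1\Big)+(z+1)\frac{w(2)}{w(z)}-\frac76(z+1).
\]
For $z=3$ the first two terms add up to $2d+\frac{12}{d+3}\ge5$. For $z\ge4$ they add up to $\binom z2+2$ if $d=1$, and to at least $(z+1)(z-2)$ if $d\ge2$. In all cases $D>0$.

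\smallskip\noindent{\bf Case 2: $k=3$ and $3\le y\le2h/3$.}
Here $d\ge2$. Suppose first that $z=y$. The sets in $N(\m M)$ avoid the core, and at most $w(2)$ of them contain any given $v_{m+i}$. Hence $\nu\le\binom p3+3w(2)$. By \eqref{eq:four},
\[
\varphi_3(\xi)-\beta>\frac dh\binom s3+\frac{d(p+1)}2=\binom{p+1}3+\frac{p+1}2\Big(2d-\frac{y(y-1)}h\Big).
\]
Using $y/h\le2/3$ and $\binom p2=1+\frac{(p+1)(p-2)}2$, we get
\[
\varphi_3(\xi)-\beta-\binom p3>1+\frac{p+1}2\Big(3d+\frac{y-4}3\Big)\ge1+\frac{d+4}2\Big(3d-\frac13\Big)=3w(2)+\frac{4(d-2)}3,
\]
as required.

Suppose now that $z<y$. Then $d\ge3$, because $d=2$ would give $y=3$ and $\xi\ge23>\binom72$. By Lemma~\ref{lem:phi} and \eqref{eq:c},
\[
\varphi_3(\xi)-\beta\ge\frac{\xi\,w(3)}{w(y-1)}-\beta>\frac{\beta\,w(3)}{d+1}\Big(\frac py-\frac{d+1}{w(3)}\Big).
\]
We have $\frac{d+1}{w(3)}\le\frac15$. Also, since $d\ge3$ and $(p+1)^2\ge4y(d+1)$,
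\[
\frac py\ge\frac14+\frac{3(p+1)}{4y}\ge\frac14+\frac{3(d+1)}{p+1}.
\]
As $\beta\ge p+1$, we conclude that $\varphi_3(\xi)-\beta>3w(3)\ge\nu$.
\end{proof}

\section{Proof of Proposition \ref{prop:dense}}\label{sec:dense}

Put $r=b-1$ and $h=r+d$ as before, but now let $s=n-5=h+a-4$ and $q=h/s$. Let
\[
\rho=\min\Big\{1,\frac{A_{1,4}}{A_{4,1}}\Big\}=\min\Big\{1,\ \prod_{j=0}^2\frac{h-j}{a-1-j}\Big\}.
\]
We need three estimates. First, since $a+d-1\ge\max\{h,a-1\}$,
\[
\frac{B_{4,1}}{B_{1,4}}=\prod_{j=0}^2\frac{r-j}{a+d-1-j}\le\frac rh\,\rho.
\]
Second, \eqref{eq:N} and (H1) give $|N(\m M)|/w(r)\le\max\{r,\,1+(a-1)r/h\}\le r/q$. In the product below, the first three factors contribute at most $\rho$, and each factor is at most $q$. Hence
\[
\frac{|N(\m M)|}{B_{1,4}}\le\frac rq\prod_{j=0}^{r-1}\frac{h-j}{s-j}\le\rho\,r\,q^{b-5}.
\]
Third,
\[
\frac{|N(\m T)|}{A_{1,4}}\le\ell\prod_{j=1}^{b-4}\frac{d+j}{a-1+d+j}\le b\,q^{b-4}.
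\]

Next we check that $2b\,q^{b-5}\le d/h$. If $d\ge b$, then $d/h\ge1/2$ and $q\le1-\frac{a-4}{11a-5}<\frac{12}{13}$. For $b\ge100$ we have $2b(12/13)^{b-5}<1/2$. If $d<b$, then $d/h\ge1/b$ and $q\le\frac{2b-2}{3b-6}<0.7$. For $b\ge100$ we have $2b^2\cdot0.7^{b-5}<1$.

It follows that $|N(\m T)|<A_{1,4}$ and
\[
\frac{|N(\m M)|+B_{4,1}}{B_{1,4}}<\rho\Big(1-\frac{|N(\m T)|}{A_{1,4}}\Big).
\]
Choose a real $z\in[0,a-4]$ with $\binom{z+h}h=\min\{A_{4,1},\,A_{1,4}-|N(\m T)|\}$. By Lemma~\ref{lem:phi},
\[
\binom{z+h}r\ge\frac{B_{1,4}}{A_{4,1}}\binom{z+h}h\ge B_{1,4}\,\rho\Big(1-\frac{|N(\m T)|}{A_{1,4}}\Big)>|N(\m M)|+B_{4,1}.
\]
In view of \eqref{eq:sizes}, Theorem~\ref{thm:FK} applies with $u=a-z$ and $v=4$. This proves the proposition.\qed

\section{Proof of Proposition \ref{prop:sparse}}\label{sec:sparse}

Here $m\in\{1,2\}$ and $t\ge5-m$. For $i\le99$ we have $A_{3,i+1}/A_{3,i}=1-\frac{a-3}{n-3-i}\ge0.9$, and likewise for $B$. Therefore
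\begin{equation}\label{eq:seven}
\sum_{i=4}^{99}A_{3,i}>7A_{3,1},\qquad\sum_{i=4}^{99}B_{3,i}>7B_{3,1}.
\end{equation}
Put $\sigma=(2-m)A_{2,1}+2A_{3,1}$. Apply \eqref{eq:count} to $\m M$ with $j=m$, and to $\m T$ with $j=5-m$. Using \eqref{eq:seven} and $A_{2,i}\ge A_{2,1}-(i-1)A_{3,1}$, we get
\begin{equation}\label{eq:big}
|\m B|>\sum_{i=0}^{m-1}B_{2,i}+7B_{3,1},\qquad|\m A|>A_{2,0}+2A_{2,1}+2A_{3,1}+\sigma.
\end{equation}
From now on we use only \eqref{eq:big} and the cross-intersection property, so the conclusions also apply to shifted pairs.

Write $\m A(i\bar j)=\{A\setminus\{i\}:A\in\m A,\ i\in A,\ j\notin A\}$, and let $\m A(\bar i\bar j)$ be the family of members avoiding both $i$ and $j$. Theorem~\ref{thm:KK}(i) gives the following implications.
\begin{itemize}
\item[(a)] If $|\m B(\bar i)|\ge B_{3,1}$, then $|\m A(i)|\le A_{2,0}+2A_{2,1}$.
\item[(b)] If $|\m B(\bar i)|\ge2B_{3,1}$, then $|\m A(i)|\le A_{2,0}+A_{2,1}+A_{3,1}$.
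\item[(c)] If $|\m B(j\bar i)|\ge2B_{3,1}$, then $|\m A(i\bar j)|\le A_{2,1}+A_{3,1}$.
\item[(d)] If $|\m B(i)|\ge\sum_{j=0}^{m-1}B_{2,j}+2B_{3,1}$, then $|\m A(\bar i)|\le\sigma$.
\end{itemize}
To see this, relabel so that $i=1$, and $j=2$ in (c), and pass to initial segments. In each case the segment obtained from $\m B$ contains all supersets of certain small sets, so every member of the other segment meets each of them. These small sets are:
\begin{itemize}
\item $\{2,3,4\}$ in (a);
\item $\{2,3,4\}$ and $\{2,3,5\}$ in (b);
\item $\{3,4\}$ and $\{3,5\}$ in (c);
\item $\{2\},\{3,4\},\{3,5\}$ in (d) if $m=1$, and $\{2\},\{3\},\{4,5\}$ in (d) if $m=2$.
\end{itemize}

Call an element $i$ \emph{dominant} if $|\m B(\bar i)|\le3B_{3,1}$. For such $i$, the hypothesis of (d) holds by \eqref{eq:big}. Then $|\m A(i)|>A_{2,0}+2A_{2,1}$, again by \eqref{eq:big}. Using (a), we conclude that
\begin{equation}\label{eq:dom}
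|\m A(\bar i)|\le\sigma\quad\text{and}\quad|\m B(\bar i)|<B_{3,1}\qquad\text{for every dominant }i.
\end{equation}

\begin{claim}
The pair $(\m A,\m B)$ has a dominant element.
\end{claim}

\begin{proof}
Apply Lemma~\ref{lem:shift}. In the final pair the element $1$ is dominant. Indeed, either the first family contains all $a$-sets through $1$, in which case every member of the second contains $1$, or all its members contain $1$, in which case (a) and \eqref{eq:big} apply.

So it suffices to show that no step creates the first dominant element. Suppose that $(\m A,\m B)$ has none, but that $i$ is dominant after the shift $S_{U,V}$. Then $i\in U$, and \eqref{eq:dom} holds for the shifted pair.

If $|U|\ge2$, then the shift moves at most $A_{2,2}\le A_{2,1}$ members of $\m A$. Hence $|\m A(\bar i)|\le\sigma+A_{2,1}$. Since $i$ is not dominant for $(\m A,\m B)$, (b) gives
\[
|\m A|\le A_{2,0}+2A_{2,1}+A_{3,1}+\sigma,
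\]
contrary to \eqref{eq:big}.

If $U=\{i\}$ and $V=\{j\}$, then sets avoiding both elements are not moved. Hence $|\m A(\bar i\bar j)|\le\sigma$ and $|\m B(\bar i\bar j)|<B_{3,1}$. Neither $i$ nor $j$ is dominant for $(\m A,\m B)$, so both $|\m B(j\bar i)|$ and $|\m B(i\bar j)|$ exceed $2B_{3,1}$. Applying (c) twice, we get
\[
|\m A|\le A_{2,0}+2(A_{2,1}+A_{3,1})+\sigma,
\]
again contrary to \eqref{eq:big}.
\end{proof}

Let $i$ be dominant and let $j\ne i$. By \eqref{eq:big} and \eqref{eq:dom},
\[
|\m A(j)|\le A_{2,0}+\sigma<|\m A|-\sigma\le|\m A(i)|,\qquad
|\m B(j)|<B_{2,0}+B_{3,1}<|\m B|-B_{3,1}<|\m B(i)|.
\]
Thus $i$ is the unique element of maximum degree in both families. Finally, \eqref{eq:dom} and \eqref{eq:seven} give $\gamma(\m B)<B_{3,1}<\sum_{j=3}^{a-1}B_{3,j}=B_{2,3}-B_{2,a}$.\qed

\section{Proof of Proposition \ref{prop:sharp}}\label{sec:sharp}

(i) Choose pairwise disjoint subsets $C$, $K=\{x_1,\dots,x_k\}$, $Y_1,\dots,Y_k$ of $[2,n]$, with $|C|=m$ and $|Y_i|=a-m-k+1\ge1$. The sets $M_i=C\cup(K\setminus\{x_i\})\cup Y_i$ form an intersection-minimal family $\m M$ of type $(m,k)$. Let $\m T$ be any family of the required type whose core meets $C$.

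A cover of $\m M$ that avoids $C\cup K$ must meet every $Y_i$, so it has at least $k\ge b$ elements in $[2,n]$. Consequently every member of $\m B'$ meets $C\cup K$. Take an $a$-set $F$ with $C\cup K\subset F\subset[2,n]$. Then $\m A=\m A'\cup\{F\}$ and $\m B=\m B'$ are cross-intersecting, and $|\m A|=|\m A'|+1$.

By \eqref{eq:count} with $j=1$, the degree of $1$ in $\m A$ is at least $A_{2,0}+n-4$, while every other degree is at most $A_{2,0}+k+1$. So $1$ has maximum degree in $\m A$, and similarly in $\m B$. Hence $\m M\subset\m A_\gamma$ and $\m T\subset\m B_\gamma$.

\smallskip
(ii) Fix $\m M$ and $\m T$ of the given types. As $n\to\infty$,
\[
|\m A'|=(t+o(1))\tbinom n{a-2},\qquad|\m B'|=(m+o(1))\tbinom n{b-2}.
\]
In each example below both families have larger leading coefficients than these, so we may assume $m\le t$. Ties for the maximum degree can be broken by deleting a bounded number of sets.

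If $m=t=2$, let $\m A$ and $\m B$ consist of all sets with at least two elements in $[3]$. Both coefficients equal $3$, and the diversity parts contain copies of $\m M$ and $\m T$ with core $\{2,3\}$.

If $m=1$ and $t\in\{2,3\}$, let $\m A$ consist of the sets that meet both $\{1,2\}$ and $\{3,4\}$, and let $\m B$ consist of the sets that contain one of these pairs. The coefficients are $4$ and $2$. The family $\m A(\bar1)$ contains a copy of $\m M$ with $(v_1,v_2,v_3)=(2,3,4)$, and $\m B(\bar1)$ contains a copy of $\m T$ whose core includes $\{3,4\}$.

If $m=t=1$, place $\m M$ with core $\{2\}$ and avoiding $1$, and $\m T$ with core $\{1\}$ and avoiding $2$, so that they are cross-intersecting. This is possible. If $k,\ell\ge3$, let the two standard sequences share $v_2,v_3,v_4$. If, say, $k=2$, then $\m T$ has two disjoint two-element covers outside its core, and we put one into each member of $\m M$. Now take
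\[
\m A=\m M\cup\{A:1\in A,\ A\cap\{2,3\}\ne\emptyset\},\qquad
\m B=\m T\cup\{B:2\in B,\ B\cap\{1,3\}\ne\emptyset\}.
\]
These families are cross-intersecting, and their elements of maximum degree are $1$ and $2$, respectively. Both coefficients equal $2$.\qed

\medskip
The first example in (ii) also shows that $m+t\ge5$ is not enough for all uniformities. Let $b=4$, $a\ge5$, $(m,t)=(2,3)$ and $k=\ell=2$. For large $n$ we then have $|\m B|>|\m B'|$ and $|\m A|-|\m A'|=A_{3,1}-A_{3,3}-2>0$. The least constant that can replace $100$ in (H2) thus lies between $5$ and $100$, and we leave its value open.

\begin{thebibliography}{99}
\bibitem{Da} D.~E. Daykin, A simple proof of the Kruskal--Katona theorem, J. Combin. Theory Ser. A 17 (1974), 252--253.
\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford 12 (1961), 313--320.
\bibitem{Fr} P. Frankl, Erd\H os--Ko--Rado theorem with conditions on the maximal degree, J. Combin. Theory Ser. A 46 (1987), 252--263.
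\bibitem{FK} P. Frankl and A. Kupavskii, Diversity, J. Combin. Theory Ser. A 182 (2021), 105468; arXiv:1811.01111.
\bibitem{Fu} Z. F\"uredi, Cross-intersecting families of finite sets, J. Combin. Theory Ser. A 72 (1995), 332--339.
\bibitem{HaKo} J. Han and Y. Kohayakawa, The maximum size of a non-trivial intersecting uniform family that is not a subfamily of the Hilton--Milner family, Proc. Amer. Math. Soc. 145 (2017), 73--87.
\bibitem{Hi} A.~J.~W. Hilton, The Erd\H os--Ko--Rado theorem with valency conditions, unpublished manuscript, 1976.
\bibitem{HM} A.~J.~W. Hilton and E.~C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford 18 (1967), 369--384.
\bibitem{Hu} Y. Huang, A sharp product bound for non-trivial cross-intersecting families, arXiv:2606.23322.
\bibitem{HK} Y. Huang and A. Kupavskii, Structure and properties of large cross-intersecting families, arXiv:2606.20085.
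\bibitem{HP} Y. Huang and Y. Peng, Stability of intersecting families, European J. Combin. 115 (2024), 103774.
\bibitem{Ka} G.~O.~H. Katona, A theorem of finite sets, in: Theory of Graphs (Tihany, 1966), Academic Press, 1968, 187--207.
\bibitem{KM} A. Kostochka and D. Mubayi, The structure of large intersecting families, Proc. Amer. Math. Soc. 145 (2017), 2311--2321.
\bibitem{Kr} J.~B. Kruskal, The number of simplices in a complex, in: Mathematical Optimization Techniques, Univ. of California Press, 1963, 251--278.
\bibitem{Kup} A. Kupavskii, Structure and properties of large intersecting families, arXiv:1810.00920.
\bibitem{KZ} A. Kupavskii and D. Zakharov, Regular bipartite graphs and intersecting families, J. Combin. Theory Ser. A 155 (2018), 180--189.
\bibitem{Lo} L. Lov\'asz, Combinatorial Problems and Exercises, North-Holland, 1979, Problem 13.31.
\bibitem{Mo} M. M\"ors, A generalization of a theorem of Kruskal, Graphs Combin. 1 (1985), 167--183.
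\bibitem{WL} J. Wen and B. Lv, A unified approach to cross-intersection problems with applications to Hilton--Milner type theorems and stability, arXiv:2607.03315.
\end{thebibliography}

\end{document}
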